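\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\stP}{^{\Join\mathcal{P}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Local and bounded versions of the step Sidorenko property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph $H$ is step Sidorenko if averaging a graphon over the cells of a finite partition never increases the density of $H$. Dole\v{z}al, Greb\'{\i}k, Hladk\'y, Rocha and Rozho\v{n} proved that a connected graph is step Sidorenko if and only if it is weakly norming. They asked which graphs satisfy the inequality for small perturbations of step graphons. We solve this problem: in each of the $L^\infty$-norm, the $L^1$-norm and the cut norm, a graph is locally step Sidorenko if and only if all its components are weakly norming. Likewise, the local and the global step forcing properties coincide. If only regular graphons are tested, the same characterization holds for the $2$-core of the graph.

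In contrast, the number of parts cannot be bounded. For every $k$ we construct a connected graph on $O(k)$ vertices which satisfies the inequality for all graphons and all partitions with at most $k$ parts, but is not weakly norming.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Graphons are the limit objects of dense graphs~\cite{LS,Lov}, and they turn many extremal questions into inequalities between integrals. This paper concerns the inequalities which compare the density of a graph in a graphon with its density in a coarse average of that graphon. We start with the definitions needed to state them.

Fix a standard Borel space $\Omega$ with an atomless probability measure $\nu$. A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$, and the \emph{density} of a graph $H$ in $W$ is
\[
t(H,W)=\int_{\Omega^{V(H)}}\prod_{uv\in E(H)}W(x_u,x_v)\;.
\]
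For a finite partition $\cP$ of $\Omega$, the \emph{stepping} $W\stP$ is obtained by averaging $W$ on each set $A\times B$ with $A,B\in\cP$. We study the inequality
\begin{equation}\label{eq:step}
t\left(H,W\stP\right)\le t(H,W)\;.
\end{equation}
For $\cP=\{\Omega\}$ this is Sidorenko's inequality. Following Kr\'al', Martins, Pach and Wrochna~\cite{KMPW}, we call $H$ \emph{step Sidorenko} if~\eqref{eq:step} holds for all $W$ and all $\cP$. This property is tied to the \emph{weakly norming} graphs of Hatami~\cite{Hat}, those for which $W\mapsto t(H,|W|)^{1/e(H)}$ is a norm.

\begin{thm}[\cite{DGHRR}]\label{thm:old}
A connected graph is step Sidorenko if and only if it is weakly norming.
\end{thm}

The ``if'' part goes back to Lov\'asz~\cite[Proposition 14.13]{Lov}. The ``only if'' part is due to Dole\v{z}al, Greb\'{\i}k, Hladk\'y, Rocha and Rozho\v{n}. Their proof uses~\eqref{eq:step} for graphons that are far from their steppings, and for partitions with arbitrarily many parts. We show that the first of these features can be removed from the hypothesis, and that the second cannot. We now describe the results in the order in which they appear.

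\subsubsection*{Small perturbations}
Lov\'asz~\cite{LovLoc} proved that every bipartite graph satisfies Sidorenko's inequality near constant graphons, and Fox and Wei~\cite{FW} announced that the graphs with this local property are the forests and the graphs of even girth. The global property is more restrictive; by a recent preprint~\cite{OAI}, it fails even for some bipartite graphs. In~\cite[Section 3.6.5]{DGHRR}, a graph is called \emph{locally step Sidorenko} if~\eqref{eq:step} holds whenever $W$ is close to $W\stP$, where the meaning of ``close'' may depend on $\cP$ and $W\stP$. The problem posed there is to characterize these graphs for the $L^\infty$-norm, the $L^1$-norm and the cut norm, and similarly for the strict inequality.

Our main result, Theorem~\ref{thm:local}, says that for each of the three norms \emph{a graph is locally step Sidorenko if and only if all its components are weakly norming}. So, unlike for Sidorenko's inequality, the local and the global property are the same. Connectivity is not assumed, which confirms an equivalence suggested in~\cite[Section 3.6]{DGHRR}. In Corollary~\ref{cor:forcing} we deduce that the local and the global forcing properties coincide as well.

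\subsubsection*{A second-order criterion}
Kr\'al', Martins, Pach and Wrochna~\cite{KMPW} obtained necessary conditions for the step Sidorenko property by splitting a vertex of a weighted graph and expanding the density to second order. Theorem~\ref{thm:local} shows that this test, applied in all directions, is also sufficient. It amounts to convexity of the density in one row of the weighted graph. The closest earlier criterion is that of Lee and Sch\"ulke~\cite{LSch}, which requires convexity in all the entries jointly.

\subsubsection*{Regular graphons}
Kunszenti-Kov\'acs, Lov\'asz and Szegedy~\cite[Section 6.4]{KLS} use~\eqref{eq:step} only for regular graphons, and they observe that it then holds for further graphs, such as trees. In Theorem~\ref{thm:regular} we determine all of them: they are the graphs whose $2$-core has weakly norming components. Again, small perturbations suffice.

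\subsubsection*{Partitions with few parts}
Since infinitesimal tests suffice, it is natural to hope that partitions with two parts, or with some fixed number of parts, suffice too. Theorem~\ref{thm:parts} disproves this. Let $H_m$ be obtained from the Cartesian product $K_3\mathbin{\square}K_3$ by replacing each edge with $m$ paths of length two. Then $H_m$ has $18m+9$ vertices and is not weakly norming, yet it satisfies~\eqref{eq:step} for every graphon and every partition with at most $m/86$ parts. It also satisfies~\eqref{eq:step} for all partitions when $W$ is uniformly close to a positive constant. So, in Theorem~\ref{thm:local} one can restrict neither to boundedly many steps nor to a small neighborhood of a constant graphon.

\section{Preliminaries}

\subsection{General notation and matrices}
Graphs are finite and simple. We write $v(H)$ and $e(H)$ for the numbers of vertices and edges, and $N(v)$ for the neighborhood of a vertex $v$. The \emph{$2$-core} of $H$ is the possibly empty graph obtained by repeatedly deleting vertices of degree at most one.

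Matrices are real, and positive semidefinite matrices are symmetric. A positive semidefinite matrix with nonnegative entries is \emph{doubly nonnegative}. We write $A\circ B$ and $A^{\circ m}$ for the entrywise product and power, and $\|A\|_F^2=\tr(A^TA)$. We use the following standard facts; see~\cite{Bha}.

\begin{fact}\label{fact:matrices}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $A,B$ are positive semidefinite, then so are $A\otimes B$ and $A\circ B$, and $\tr(AB)\ge0$.
\item If $A_1,A_2,A_3$ are positive semidefinite, then $\tr(A_1A_2A_3)\le\prod_i\tr(A_i^3)^{1/3}$.
\item If $A,B$ are symmetric, then $\tr(ABAB)\le\tr(A^2B^2)$.
\end{enumerate}
\end{fact}

Part (b) is H\"older's inequality for Schatten norms, and part (c) is the Cauchy--Schwarz inequality for $AB$ and $BA$.

\subsection{Graphons}
A \emph{kernel} is a bounded symmetric measurable function on $\Omega^2$. Densities and steppings are defined for kernels in the same way as for graphons. By homogeneity, a step Sidorenko graph satisfies~\eqref{eq:step} for all nonnegative kernels. All standard atomless probability spaces are isomorphic, so we change the ground space when convenient. Null sets and null parts of partitions are ignored.

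The \emph{cut norm} is $\|W\|_\square=\sup_{S,T}|\int_{S\times T}W|$. Note that $\|W\|_\square\le\|W\|_1\le\|W\|_\infty$. We put $\deg_W(x)=\int_yW(x,y)$, and we call $W$ \emph{$p$-regular}, or just \emph{regular}, if $\deg_W\equiv p$. A kernel $W$ is a \emph{step kernel} if $W=W^{\Join\cQ}$ for some finite partition $\cQ$.

\begin{fact}\label{fact:approx}
To prove~\eqref{eq:step} for given $H$, $W$ and $\cP$, it suffices to prove it with $W^{\Join\cQ}$ in place of $W$, for every finite partition $\cQ$ refining $\cP$.
\end{fact}

\begin{proof}
We have $(W^{\Join\cQ})\stP=W\stP$. Suitable refinements $\cQ$ make $\|W-W^{\Join\cQ}\|_1$ arbitrarily small, and $t(H,\cdot)$ is $L^1$-continuous on graphons.
\end{proof}

\subsection{Templates and the row function}
A \emph{template} $T=(X,\mu,w)$ consists of a finite set $X$, weights $\mu:X\to[0,\infty)$ and a symmetric matrix $w:X^2\to[0,\infty)$. We put
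\[
\hom(H,T)=\sum_{\phi:V(H)\to X}\ \prod_{u\in V(H)}\mu(\phi(u))\prod_{uu'\in E(H)}w(\phi(u),\phi(u'))\;.
\]

\begin{defn}
The \emph{row function} of $H$ and $T$ is the polynomial in $r\in[0,\infty)^X$ given by
\[
\Phi_{H,T}(r)=\sum_{v\in V(H)}\ \sum_{\phi:V(H-v)\to X}\ \prod_{u\ne v}\mu(\phi(u))\prod_{u\in N(v)}r(\phi(u))\prod_{uu'\in E(H-v)}w(\phi(u),\phi(u'))\;.
\]
\end{defn}

Thus $\Phi_{H,T}(r)$ is the first-order effect of adding to $T$ a new vertex of small weight whose row is $r$. In particular, the product rule gives
\begin{equation}\label{eq:deriv}
\frac{\partial}{\partial\mu(x)}\hom(H,T)=\Phi_{H,T}\big(w(x,\cdot)\big)\qquad\text{for each }x\in X\;.
\end{equation}

\subsection{Norms defined by graphs}
By convention, a single vertex is weakly norming. Given kernels $(U_e)_{e\in E(H)}$, we write $t(H,(U_e))$ for the density in which the edge $e$ is evaluated in $U_e$. These decorated densities are multiplicative under the tensor product $(U\otimes U')((x,x'),(y,y'))=U(x,y)U'(x',y')$. We need two known results.

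\begin{thm}[{\cite[Theorem 2.8]{Hat}}]\label{thm:hatami}
A graph $H$ is weakly norming if and only if $t(H,(U_e))^{e(H)}\le\prod_e t(H,U_e)$ for all nonnegative kernels $(U_e)_{e\in E(H)}$.
\end{thm}

\begin{thm}[{\cite[Proposition 14.13]{Lov}}]\label{thm:lovasz}
Every weakly norming graph is step Sidorenko.
\end{thm}

\section{Restricted step Sidorenko properties}

\subsection{Basics}
The first definition is taken from~\cite{DGHRR}.

\begin{defn}\label{def:local}
Let $\|\cdot\|$ be one of $\|\cdot\|_\infty$, $\|\cdot\|_1$, $\|\cdot\|_\square$. A graph $H$ is \emph{locally step Sidorenko} with respect to $\|\cdot\|$ if for every finite partition $\cP$ and every graphon $V=V\stP$ there is $\varepsilon>0$ such that $t(H,V)\le t(H,W)$ for all graphons $W$ with $W\stP=V$ and $\|W-V\|<\varepsilon$. It is \emph{locally step forcing} if, moreover, the inequality is strict for all such $W\ne V$. It is \emph{step forcing} if~\eqref{eq:step} is strict whenever $W\neq W\stP$.
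\end{defn}

The version for $\|\cdot\|_\infty$ is the weakest of the three. We shall work with an even weaker, infinitesimal, condition.

\begin{defn}
Let $k\in\mathbb N$. A graph $H$ is \emph{$k$-step Sidorenko} if~\eqref{eq:step} holds for all graphons and all partitions with at most $k$ parts. It satisfies \emph{condition $(\mathrm S_k)$} if the coefficient of $s^2$ in the polynomial $t(H,V+sD)$ is nonnegative whenever $\cP$ has at most $k$ parts, $V=V\stP$ has values in $(0,1)$, and $D$ is a step kernel with $D\stP=0$.
\end{defn}

For such $V$ and $D$ and small $|s|$, the kernel $V+sD$ is a graphon whose stepping is $V$. A polynomial with a local minimum at $0$ has a nonnegative quadratic coefficient. Hence $(\mathrm S_k)$ holds for every $k$-step Sidorenko graph and for every locally step Sidorenko graph.

\subsection{Small perturbations}
Here is our main result.

\begin{thm}\label{thm:local}
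Let $\|\cdot\|$ be any of $\|\cdot\|_\infty$, $\|\cdot\|_1$, $\|\cdot\|_\square$. The following are equivalent for every graph $H$.
\begin{enumerate}[label=(\alph*)]
\item $H$ is locally step Sidorenko with respect to $\|\cdot\|$.
\item $H$ satisfies $(\mathrm S_k)$ for every $k$.
\item For every template $T=(X,\mu,w)$, the function $\Phi_{H,T}$ is convex on $[0,\infty)^X$.
\item $H$ is step Sidorenko.
\item Every component of $H$ is weakly norming.
\end{enumerate}
\end{thm}

By~\cite[Proposition 3.2]{DGHRR}, these conditions are also equivalent to $t(H,\cdot)$ being a cut distance compatible graphon parameter in the sense of that paper.

\begin{cor}\label{cor:forcing}
For each of the three norms, a graph is locally step forcing if and only if it is step forcing.
\end{cor}

We have already seen that (a) implies (b), and clearly (d) implies (a). Since densities are multiplicative over components, Theorem~\ref{thm:lovasz} shows that (e) implies (d). The implications (b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(e) are Lemmas~\ref{lem:hessian}, \ref{lem:flow} and~\ref{lem:components} below.

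\subsubsection{Proof of Theorem~\ref{thm:local}}
The perturbation in the first lemma is the vertex splitting of~\cite{KMPW}. We apply it to a new vertex of small weight, which lets us prescribe the row.

\begin{lem}\label{lem:hessian}
Suppose that $H$ satisfies $(\mathrm S_{k+1})$. Then $\Phi_{H,T}$ is convex on $[0,\infty)^X$ for every template $T=(X,\mu,w)$ with $|X|\le k$.
\end{lem}

\begin{proof}
We show that the Hessian $\nabla^2\Phi_{H,T}(r)$ is positive semidefinite for each $r\ge0$. By continuity we may assume that $\mu$, $w$ and $r$ are strictly positive. The Hessian is homogeneous in $\mu$ and jointly homogeneous in $(w,r)$. So we may also assume that $\sum_x\mu(x)=1$ and that all entries of $w$ and $r$ lie in $(0,1)$.

Let $\eta\in(0,1)$. Take a partition $\cP$ into sets $\Omega_x$ ($x\in X$) of measure $(1-\eta)\mu(x)$ and a set $\Omega_*$ of measure $\eta$. Let $V$ be the graphon equal to $w(x,y)$ on $\Omega_x\times\Omega_y$, to $r(y)$ on $\Omega_*\times\Omega_y$, and to $\frac12$ on $\Omega_*^2$. Fix $d\in\mathbb R^X$, and view it as the function equal to $d(x)$ on $\Omega_x$ and to $0$ on $\Omega_*$. Let $g$ be $1$ on one half of $\Omega_*$, $-1$ on the other half, and $0$ elsewhere. The step kernel
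\[
D(x,y)=g(x)d(y)+d(x)g(y)
\]
satisfies $D\stP=0$.

In each term of the coefficient of $s^2$ in $t(H,V+sD)$, two distinct edges are chosen and each of them places a factor $g$ on one of its ends. All the other factors depend only on the parts of $\cP$ containing the variables. So the term vanishes unless both factors $g$ lie on the same vertex $v$, where they give $g^2=\one_{\Omega_*}$. Fixing $x_*\in\Omega_*$, we find that the coefficient equals $\eta$ times
\[
\sum_{v\in V(H)}\ \sum_{\{u,u'\}\subset N(v)}\int d(x_u)d(x_{u'})\prod_{z\in N(v)\setminus\{u,u'\}}V(x_*,x_z)\prod_{zz'\in E(H-v)}V(x_z,x_{z'})\;,
\]
where $u\neq u'$. This quantity is nonnegative by $(\mathrm S_{k+1})$, and it tends to $\frac12d^T\nabla^2\Phi_{H,T}(r)\,d$ as $\eta\to0$.
\end{proof}

The next lemma is the passage from local to global. We do not join $W\stP$ to $W$ by a line segment. Instead, we think of each point of $\Omega$ as revealing its position with probability $s$, and as revealing only its part of $\cP$ otherwise. When $s$ grows, the first-order change comes from refining a single row.

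\begin{lem}\label{lem:flow}
If $\Phi_{H,T}$ is convex for every template $T$, then $H$ is step Sidorenko.
\end{lem}

\begin{proof}
By Fact~\ref{fact:approx} we may assume that $W=W^{\Join\cQ}$, where $\cQ$ refines $\cP$. Let $X$ be the formal disjoint union of $\cQ$ and $\cP$. For $A,B\in X$, let $w(A,B)$ be the average of $W$ on $A\times B$. For $s\in[0,1]$ define $T_s=(X,\mu_s,w)$ by
\[
\mu_s(A)=s\,\nu(A)\quad(A\in\cQ)\;,\qquad\mu_s(B)=(1-s)\,\nu(B)\quad(B\in\cP)\;.
\]
Then $\hom(H,T_0)=t(H,W\stP)$ and $\hom(H,T_1)=t(H,W)$. By~\eqref{eq:deriv},
\[
\frac{d}{ds}\hom(H,T_s)=\sum_{B\in\cP}\nu(B)\Bigg(\sum_{A\in\cQ,\,A\subset B}\frac{\nu(A)}{\nu(B)}\,\Phi_{H,T_s}\big(w(A,\cdot)\big)-\Phi_{H,T_s}\big(w(B,\cdot)\big)\Bigg)\;.
\]
For each $B\in\cP$ we have $w(B,\cdot)=\sum_{A\in\cQ,\,A\subset B}\frac{\nu(A)}{\nu(B)}w(A,\cdot)$. So each bracket is nonnegative by convexity, and $\hom(H,T_0)\le\hom(H,T_1)$.
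\end{proof}

For connected graphs the last step is Theorem~\ref{thm:old}. We follow its proof in~\cite{DGHRR}, which uses the tensor power trick of~\cite{Hat}. The only addition is a cancellation that isolates one component.

\begin{lem}\label{lem:components}
Every component of a step Sidorenko graph is weakly norming.
\end{lem}

\begin{proof}
Let $F_1,\dots,F_c$ be the components of a step Sidorenko graph $H$. We treat $F_1$, and we may assume that $\ell:=e(F_1)\ge1$. Let $U_1,\dots,U_\ell$ be strictly positive step kernels with a common partition $\cQ$, and put $U=\sum_jU_j$. On $\Omega\times\{1,\dots,\ell\}$, with the uniform measure on the second factor, let $W((x,i),(y,j))=\one_{i=j}\,U_i(x,y)$. Its stepping over the sets $A\times\{1,\dots,\ell\}$, $A\in\cQ$, is $\ell^{-2}U(x,y)$. As $F_i$ is connected, $t(F_i,W)=\ell^{-v(F_i)}\sum_jt(F_i,U_j)$. Thus~\eqref{eq:step} gives
\[
\prod_{i=1}^ct(F_i,U)\le\ell^{2e(H)}\prod_{i=1}^c\sum_{j=1}^\ell t(F_i,U_j)\;.
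\]
For $i\ge2$ we use $\sum_jt(F_i,U_j)\le\ell\, t(F_i,U)$ and cancel $t(F_i,U)>0$. This leaves
\[
t(F_1,U)\le\ell^{2e(H)+c}\sum_jt(F_1,U_j)\;.
\]
Now index the kernels by the edges of $F_1$, and suppose that $t(F_1,U_e)=1$ for each $e$. Then $t(F_1,(U_e))\le t(F_1,U)\le C$, where $C=\ell^{2e(H)+c+1}$. The same bound applies to the kernels $U_e^{\otimes n}$, so $t(F_1,(U_e))^n\le C$ for every $n$. Hence $t(F_1,(U_e))\le1$. By rescaling and $L^1$-approximation, the inequality in Theorem~\ref{thm:hatami} holds for all nonnegative kernels.
\end{proof}

This completes the proof of Theorem~\ref{thm:local}.

\subsubsection{Proof of Corollary~\ref{cor:forcing}}
One direction is trivial. Suppose that $H$ is locally step forcing. By Theorem~\ref{thm:local}, all its components are weakly norming. Let $W\ne V:=W\stP$, and put $W_s=V+s(W-V)$ for $s\in[0,1]$. For each component $F$, the function $s\mapsto t(F,W_s)$ is convex, since it is a power of a norm. It is minimal at $s=0$, by Theorem~\ref{thm:lovasz} and because $W_s\stP=V$. So it is nondecreasing, and so is the product $t(H,W_s)$ of these nonnegative functions. For small $s>0$ we obtain $t(H,W)\ge t(H,W_s)>t(H,V)$. \qed

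\subsection{Regular graphons}
We say that $H$ is step Sidorenko, or locally step Sidorenko, \emph{on regular graphons} if the corresponding definition holds with all the graphons in it required to be regular. All degrees $p$ are allowed. By rescaling, this is the same as testing the nonnegative $1$-regular kernels considered in~\cite{KLS}.

\begin{thm}\label{thm:regular}
For each of the three norms, the following are equivalent for every graph $H$.
\begin{enumerate}[label=(\alph*)]
\item $H$ is locally step Sidorenko on regular graphons.
\item $H$ is step Sidorenko on regular graphons.
\item Every component of the $2$-core of $H$ is weakly norming.
\end{enumerate}
\end{thm}

\begin{proof}
Let $C$ be the $2$-core of $H$. If $W$ is $p$-regular, then so is $W\stP$, and $t(H,W)=p^{e(H)-e(C)}t(C,W)$. So (c) implies (b) by Theorem~\ref{thm:lovasz}, and clearly (b) implies (a). For the remaining implication, the same identity lets us assume that $H$ is nonempty and has minimum degree at least two. We assume (a) and verify Theorem~\ref{thm:local}(b).

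Let $M\ge2$ be an integer and let $\delta=M^{-v(H)-1}$. Consider the probability space formed by $M$ copies of $\Omega$, each of measure $\delta$, and a set $O$ of measure $1-M\delta\ge\frac12$. For a graphon $W$ of edge density $p$, define a kernel $\widetilde W$ on this space as follows:
\begin{itemize}
\item it is $W/\delta$ inside each copy, and $0$ between distinct copies;
\item it is $(1-\deg_W(x))/(1-M\delta)$ between a copy of $x$ and any point of $O$;
\item it is $\big(1-\frac{M\delta(1-p)}{1-M\delta}\big)/(1-M\delta)$ on $O^2$.
\end{itemize}
The values in the last two items lie in $[0,2]$, and $\delta\widetilde W$ is a $\delta$-regular graphon. The map $W\mapsto\widetilde W$ is affine. Further, $\widetilde{W\stP}$ is the stepping of $\widetilde W$ over the partition formed by $O$ and the copies of the parts of $\cP$.

We claim that, uniformly in $W$,
\begin{equation}\label{eq:embed}
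M^{-c(H)}\,\delta^{e(H)-v(H)}\,t\big(H,\widetilde W\big)=t(H,W)+O(1/M)\;,
\end{equation}
where $c(\cdot)$ is the number of components. Split the integral $t(H,\widetilde W)$ according to the set $S$ of vertices mapped outside $O$. The set $S=V(H)$ gives exactly the main term. Any other set contributes $O\big(M^{c(H[S])}\delta^{|S|-e(H[S])}\big)$ to $t(H,\widetilde W)$. Since all degrees are at least two, at least $v(H)-|S|$ edges meet $V(H)\setminus S$, and strictly more unless $S$ is a union of components. So either $|S|-e(H[S])\ge v(H)-e(H)+1$, or else $|S|-e(H[S])\ge v(H)-e(H)$ and $c(H[S])\le c(H)-1$. As $M^{v(H)}\delta=1/M$, both cases are covered by the error term in~\eqref{eq:embed}.

Now let $\cP$, $V$ and $D$ be as in the definition of $(\mathrm S_k)$. Let $I$ be an interval around $0$ on which $V+sD$ is a graphon. For $W=V+sD$, the left-hand side of~\eqref{eq:embed} is a polynomial in $s\in I$ of degree at most $e(H)$. By (a), it has a local minimum at $0$, so its coefficient of $s^2$ is nonnegative. As $M\to\infty$, these polynomials converge to $t(H,V+sD)$ on $I$, hence coefficientwise. So $H$ satisfies $(\mathrm S_k)$ for every $k$, and Theorem~\ref{thm:local} gives (c).
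\end{proof}

\subsection{Partitions with few parts}
Let $R=K_3\mathbin{\square}K_3$. Its vertices are the pairs $(i,j)\in\{1,2,3\}^2$, and two of them are adjacent if they lie in a common row or column. Recall that $H_m$ arises from $R$ by replacing each of the $18$ edges with $m$ internally disjoint paths of length two.

\begin{thm}\label{thm:parts}
Let $m\ge2$.
\begin{enumerate}[label=(\alph*)]
\item If $m\ge86k$, then $H_m$ is $k$-step Sidorenko.
\item If $p>0$ and $W$ is a graphon with $p\le W\le(1+\frac1{50m})p$, then $H_m$ satisfies~\eqref{eq:step} for $W$ and every finite partition.
\item $H_m$ is not $(20m)^7$-step Sidorenko. In particular, it is not weakly norming.
\end{enumerate}
\end{thm}

We cannot use the interpolation of Lemma~\ref{lem:flow} for part (a), because it passes through templates with many vertices. We replace it by a H\"older inequality for vertex weights, after which row convexity is needed only at the coarse template. There, the $m$ parallel paths gain a factor $m$, and we show that the loss is at most linear in $k$.

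We first fix notation. For a symmetric matrix $G$ indexed by a finite set $X$ and weights $\sigma_v:X\to[0,\infty)$, $v\in V(R)$, put
\[
Z_G\big((\sigma_v)_v\big)=\sum_{\phi:V(R)\to X}\ \prod_{v}\sigma_v(\phi(v))\prod_{uv\in E(R)}G(\phi(u),\phi(v))\;.
\]
We write $Z_G(\sigma)$ when all the weights equal $\sigma$. Let $o=(1,1)$. For $\mu:X\to(0,\infty)$ and $\rho\in[0,\infty)^X$, put
\[
\Psi_{G,\mu}(\rho)=\sum_{\phi:V(R-o)\to X}\ \prod_{v\ne o}\mu(\phi(v))\prod_{u\in N(o)}\rho(\phi(u))^m\prod_{uv\in E(R-o)}G(\phi(u),\phi(v))\;.
\]

\subsubsection{Two inequalities from reflections}
The next lemma belongs to the reflection method of Conlon and Lee~\cite{CL}. H\"older inequalities for the vertices on one side of a bipartite graph were studied by Coregliano~\cite{Cor}, and Sidorenko's inequality for subdivisions by Conlon, Kim, Lee and Lee~\cite{CKLL}. For $R$ there is a short direct proof.

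\begin{lem}\label{lem:reflection}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $G$ is doubly nonnegative, then $Z_G((\sigma_v)_v)\le\prod_vZ_G(\sigma_v)^{1/9}$.
\item If $K_0$ and $K_1$ are doubly nonnegative and $K_1-K_0$ is positive semidefinite, then $Z_{K_0^{\circ m}}(\sigma)\le Z_{K_1^{\circ m}}(\sigma)$ for all weights $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\Gamma=G\otimes G\otimes G$. Let $D_i$ be the diagonal matrix indexed by $X^3$ whose entry at $(x_1,x_2,x_3)$ is $\prod_j\sigma_{(i,j)}(x_j)\prod_{j<j'}G(x_j,x_{j'})\ge0$. The matrices $A_i=\Gamma^{1/2}D_i\Gamma^{1/2}$ are positive semidefinite. Grouping the vertices of $R$ by rows, we get
\[
Z_G\big((\sigma_v)_v\big)=\tr(D_1\Gamma D_2\Gamma D_3\Gamma)=\tr(A_1A_2A_3)\le\prod_i\tr(A_i^3)^{1/3}\;.
\]
Here $\tr(A_i^3)$ is the value of $Z_G$ when every row carries the weights of row $i$. Applying the same inequality to the columns in each of these three terms proves (a).

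(b) For $s\in[0,1]$ let $K_s=K_0+s(K_1-K_0)$ and $G_s=K_s^{\circ m}$. Then $G_s$ is doubly nonnegative, and its derivative $G_s'=m(K_1-K_0)\circ K_s^{\circ(m-1)}$ is positive semidefinite. The derivative of $Z_{G_s}(\sigma)$ is a sum of $18$ terms, in each of which one edge is evaluated in $G'_s$. These terms are equal, since $R$ is edge-transitive. Define $\Gamma$ and $D=D_1=D_2=D_3$ as above for $G_s$ and $\sigma$. The term of the edge joining $(1,1)$ and $(2,1)$ is
\[
\tr\big((G_s'\otimes G_s\otimes G_s)\cdot D\Gamma D\Gamma D\big)\;.
\]
This is the trace of a product of two positive semidefinite matrices, so it is nonnegative.
\end{proof}

\subsubsection{Row convexity on small templates}
The following estimate is the core of the proof.

\begin{lem}\label{lem:convex}
Let $G$ be a doubly nonnegative matrix indexed by a set $X$ of size $k$, and let $\mu:X\to(0,\infty)$. Then $\Psi_{G,\mu}$ is convex on $[0,\infty)^X$ in each of the following cases:
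\begin{enumerate}[label=(\alph*)]
\item $m\ge86k$;
\item all entries of $G$ are positive and $m\ge(\max G/\min G)^{14}$.
\end{enumerate}
\end{lem}

\begin{proof}
By continuity it suffices to check second derivatives at a strictly positive $\rho$. Denote the images of $(1,2),(1,3),(2,1),(3,1)$ by $a,a',b,b'$, respectively. Let $\pi(a,a',b,b')\ge0$ be the sum of the terms of $\Psi_{G,\mu}(\rho)$ with these images. For a function $F$ on $X^4$, write $\pi[F]=\sum\pi\cdot F$. Given $d\in\mathbb R^X$, put
\[
S=d_a+d_{a'}+d_b+d_{b'}\;,\qquad Q=d_a^2+d_{a'}^2+d_b^2+d_{b'}^2\;.
\]
The second derivative at $s=0$ of $\Psi_{G,\mu}\big((\rho(x)(1+sd_x))_x\big)$ is $m^2\pi[S^2]-m\,\pi[Q]$. So we need to prove
\begin{equation}\label{eq:gap}
\pi[Q]\le m\,\pi[S^2]\;.
\end{equation}

Consider case (b) first. Let $\lambda$ be the probability distribution on $X$ proportional to $\mu\rho^m$. Since $R-o$ has $14$ edges, there is $c>0$ with $c\lambda^{\otimes4}\le\pi\le mc\lambda^{\otimes4}$. Under $\lambda^{\otimes4}$ we have $\mathbf E[S^2]=\mathbf E[Q]+12\,\mathbf E[d_a]^2\ge\mathbf E[Q]$, and~\eqref{eq:gap} follows.

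We turn to case (a). The vertices $(i,j)$ with $i,j\ge2$ induce a $4$-cycle. Each edge of this cycle forms a triangle with one neighbor of $o$, and in cyclic order these neighbors have images $a,b,a',b'$. Hence
\begin{equation}\label{eq:trace}
\pi(a,a',b,b')=G(a,a')\,G(b,b')\,\tr(N_aN_bN_{a'}N_{b'})\;,
\end{equation}
where $N_a$ is the positive semidefinite matrix
\[
N_a(z,z')=\mu(a)\rho(a)^m\cdot\sqrt{\mu(z)}\,G(a,z)\cdot G(z,z')\cdot G(a,z')\sqrt{\mu(z')}\;.
\]

\medskip\noindent\emph{Claim A. We have $\pi[(d_a-d_{a'})^2]\le\pi[S^2]$ and $\pi[(d_b-d_{b'})^2]\le\pi[S^2]$.}

\smallskip
Fix $b$ and $b'$. The matrix $(a,a')\mapsto\tr(N_aN_bN_{a'}N_{b'})$ is symmetric. It is positive semidefinite, since $\tr(YN_bYN_{b'})\ge0$ for every symmetric $Y$. By~\eqref{eq:trace} and Fact~\ref{fact:matrices}(a), the matrix $\pi(\cdot,\cdot,b,b')$ is positive semidefinite too. With $h_x=d_x+(d_b+d_{b'})/2$ we have $S^2-(d_a-d_{a'})^2=4h_ah_{a'}$. Summing against $\pi$ gives the first inequality, and the second is symmetric.

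\medskip\noindent\emph{Claim B. For every $f:X\to[0,\infty)$ we have $\pi[f_af_{a'}f_bf_{b'}]\le k\,\pi[\one_{a=b}\,f_af_{a'}f_bf_{b'}]$.}

\smallskip
Replacing $N_x$ by $f_xN_x$ in~\eqref{eq:trace}, we may assume that $f\equiv1$. Write $G=\sum_ig_ig_i^T$ with $g_i\in\mathbb R^X$, and consider the symmetric matrices
\[
Y_i=\sum_ag_i(a)N_a\;,\qquad \widehat N_a=\sum_{a'}G(a,a')N_{a'}\;.
\]
Then $\sum_iY_i^2=\sum_aN_a\widehat N_a$. Fact~\ref{fact:matrices}(c) and the Cauchy--Schwarz inequality give
\[
\pi[1]=\sum_{i,j}\tr(Y_iY_jY_iY_j)\le\sum_{i,j}\tr(Y_i^2Y_j^2)=\Big\|\sum_aN_a\widehat N_a\Big\|_F^2\le k\sum_a\big\|N_a\widehat N_a\big\|_F^2\;.
\]
Finally, $\|N_a\widehat N_a\|_F^2=\tr(N_aN_a\widehat N_a\widehat N_a)=\sum_{a',b'}\pi(a,a',a,b')$ by~\eqref{eq:trace}. This proves the claim.

\medskip
Let $L=|S|+|d_a-d_{a'}|+|d_b-d_{b'}|$. Claim~A gives $\pi[L^2]\le9\,\pi[S^2]$. For $x\in\{a,a'\}$ and $y\in\{b,b'\}$ we have $2(d_x+d_y)=S\pm(d_a-d_{a'})\pm(d_b-d_{b'})$ with suitable signs, and so
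\begin{equation}\label{eq:cross}
|d_x+d_y|\le L/2\;.
\end{equation}
Therefore any two of $|d_a|,|d_{a'}|,|d_b|,|d_{b'}|$ differ by at most $L$. If $\theta$ is the smallest of these four numbers, then
\[
Q\le4(\theta+L)^2\le8\theta^2+8L^2\le8\,|d_ad_{a'}d_bd_{b'}|^{1/2}+8L^2\;.
\]
When $a=b$, inequality~\eqref{eq:cross} gives $|d_a|=|d_b|\le L/4$ and $|d_{a'}|,|d_{b'}|\le3L/4$. In that case $|d_ad_{a'}d_bd_{b'}|^{1/2}\le\frac3{16}L^2$. Claim~B for $f=|d|^{1/2}$ now yields
\[
\pi[Q]\le\Big(\frac{3k}2+8\Big)\pi[L^2]\le\Big(\frac{27k}2+72\Big)\pi[S^2]\le86k\,\pi[S^2]\;.
\]
This proves~\eqref{eq:gap}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:parts}(a) and (b)}
By Fact~\ref{fact:approx} we may assume that $W=W^{\Join\cQ}$, where $\cQ$ refines $\cP$. This reduction preserves the bounds on $W$ in (b). Let $X$ be the formal disjoint union of $\cQ$ and $\cP$. For $A\in X$, let $f_A\in L^2(\Omega)$ be the average of the functions $W(x,\cdot)$ over $x\in A$. The matrices $K(A,B)=\langle f_A,f_B\rangle$ and $G=K^{\circ m}$ are doubly nonnegative.

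Let $\alpha$ be the weight on $X$ equal to $\nu$ on $\cQ$ and to $0$ on $\cP$. Let $\beta$ be equal to $\nu$ on $\cP$ and to $0$ on $\cQ$. Integrating out the vertices of degree two gives $t(H_m,W)=Z_G(\alpha)$. We shall prove
\begin{equation}\label{eq:chain}
t\left(H_m,W\stP\right)\le Z_G(\beta)\le Z_G(\alpha)\;.
\end{equation}

Let $\Pi$ be the orthogonal projection of $L^2(\Omega)$ onto the functions that are constant on the parts of $\cP$. For $x\in B\in\cP$ we have $W\stP(x,\cdot)=\Pi f_B$. So $t(H_m,W\stP)=Z_{K_0^{\circ m}}(\beta)$, where $K_0(A,B)=\langle\Pi f_A,\Pi f_B\rangle$. The matrix $K_0$ is doubly nonnegative, and $K-K_0$ is the Gram matrix of the vectors $f_A-\Pi f_A$. Lemma~\ref{lem:reflection}(b) gives the first inequality in~\eqref{eq:chain}.

For the second, let $\Psi$ be the function $\Psi_{G,\beta}$ formed from the restrictions of $G$ and $\beta$ to $\cP$. It is convex by Lemma~\ref{lem:convex}. Indeed, in part (a) we have $m\ge86|\cP|$, and in part (b) we have
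\[
(\max G/\min G)^{14}\le\Big(1+\frac1{50m}\Big)^{28m}<2\le m\;.
\]
For $A\in X$ put $\rho_A=(K(A,B))_{B\in\cP}$. For each $B\in\cP$ we have $\rho_B=\sum_{A\in\cQ,\,A\subset B}\frac{\nu(A)}{\nu(B)}\rho_A$. Hence
\[
Z_G(\beta)=\sum_{B\in\cP}\nu(B)\Psi(\rho_B)\le\sum_{A\in\cQ}\nu(A)\Psi(\rho_A)\;.
\]
The last sum is the value of $Z_G$ with the weight $\alpha$ at $o$ and the weight $\beta$ at the other eight vertices. By Lemma~\ref{lem:reflection}(a), it is at most $Z_G(\alpha)^{1/9}Z_G(\beta)^{8/9}$. So $Z_G(\beta)\le Z_G(\alpha)$, as required. \qed

\subsubsection{Proof of Theorem~\ref{thm:parts}(c)}
The idea is to make~\eqref{eq:gap} fail. We construct a template in which the row neighbors and the column neighbors of $o$ almost always receive opposite signs, so that $S=0$ almost always.

Choose a prime $q$ with $8m\le q\le16m$. Let $\mathcal L$ be the set of the $q^4$ lines in $\mathbb F_q^3$ of the form $\{(t,c_1+c_2t,c_3+c_4t):t\in\mathbb F_q\}$. Each of these lines has $q$ points, each point lies on $q^2$ of them, and two distinct lines share at most one point. Put
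\[
\mathcal C=\{+,-\}\times\mathcal L\;,\qquad U=\mathcal C\times\mathbb F_q^3\;,\qquad J=\mathbb F_q^3\times\mathbb F_q^3\;.
\]
An element $a=(\pm,\ell,x)\in U$ has a \emph{sign} and a \emph{class} $[a]=(\pm,\ell)\in\mathcal C$. We assign to it the set $J_a\subset J$, defined as $\ell\times\{x\}$ if the sign is $+$ and as $\{x\}\times\ell$ if the sign is $-$.

Let $\bar J=\{\bar z:z\in J\}$ be a copy of $J$, and let $X=U\sqcup J\sqcup\mathcal C\sqcup\bar J\sqcup\{*\}$. For $\varepsilon\in(0,1)$ define a template $T=(X,\mu,w)$. Let $\mu=\varepsilon^{-4m-1}$ on $J$ and $\mu=1$ elsewhere. Up to symmetry, the nonzero entries of $w$ are
\[
w(a,[a])=1\;,\qquad w(a,\bar z)=\varepsilon\ \text{ if }z\in J_a\;,\qquad w(z,*)=1\;,\qquad w(z,\bar z)=\varepsilon\;,
\]
for $a\in U$ and $z\in J$. Let $K(x,x')=\sum_y\mu(y)w(x,y)w(y,x')$ and $G=K^{\circ m}$. Then $K$ vanishes between $U\cup J$ and its complement. For $a,a'\in U$ and $z,z'\in J$ we have, as $\varepsilon\to0$,
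\begin{equation}\label{eq:K}
K(a,a')=\one_{[a]=[a']}+O(\varepsilon^2)\;,\qquad K(z,z')=1+O(\varepsilon^2)\;,\qquad K(a,z)=\varepsilon^2\,\one_{z\in J_a}\;.
\end{equation}

Suppose that $H_m$ is $(20m)^7$-step Sidorenko. We have $|X|+1\le3q^7\le(20m)^7$, so $\Phi_{H_m,T}$ is convex by Lemma~\ref{lem:hessian}. The vertices of degree two contribute a quadratic form to $\Phi_{H_m,T}$, while the nine vertices of $R$ contribute equal forms of degree $4m$. Consequently,
\[
\lim_{\lambda\to\infty}\lambda^{-4m}\,\Phi_{H_m,T}(\lambda r)=9\,\Psi_{G,\mu}(\rho)\;,\qquad\text{where }\rho(x)=\sum_y\mu(y)w(x,y)r(y)\;,
\]
and this limit is convex in $r$. For $|s|<1$, let $r$ be $1\pm s$ on the classes of sign $\pm$ and $0$ outside $\mathcal C$. The corresponding vector $\rho_s$ is $1\pm s$ on the elements of $U$ of sign $\pm$ and $0$ outside $U$. So $s\mapsto\Psi_{G,\mu}(\rho_s)$ is convex.

In a nonzero term of $\Psi_{G,\mu}(\rho_s)$, the four neighbors of $o$ are mapped to $U$, and the other four vertices are mapped to $U\cup J$. A vertex mapped to $J$ contributes $\varepsilon^{-4m-1}$ through its weight and $\varepsilon^{4m}$ through its two edges to $N(o)$. All other factors are bounded. Thus, in the limit of $\varepsilon^4\Psi_{G,\mu}(\rho_s)$ as $\varepsilon\to0$, only the terms with four vertices in $J$ survive. By~\eqref{eq:K}, this limit is the convex function
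\[
\psi(s)=\sum_{\substack{a,a',b,b'\in U\\ [a]=[a'],\ [b]=[b']}}\big(\rho_s(a)\rho_s(b)\big)^{2m}\,|J_a\cap J_b|\,|J_b\cap J_{a'}|\,|J_{a'}\cap J_{b'}|\,|J_{b'}\cap J_a|\;.
\]

Fix the two classes, and let $\ell$ and $\ell'$ be their lines. If the signs agree, the product of the four intersection sizes vanishes unless $a,a',b,b'$ have the same last coordinate, and then it equals $|\ell\cap\ell'|^4$. If the signs differ, the product is $1$ when the last coordinates of $a,a'$ lie on $\ell'$ and those of $b,b'$ lie on $\ell$, and it is $0$ otherwise. Therefore
\[
\psi(s)=A\big((1+s)^{4m}+(1-s)^{4m}\big)+2B(1-s^2)^{2m}\;,
\]
where
\[
A=q^3\sum_{\ell,\ell'}|\ell\cap\ell'|^4=q^7\big(q^4+q(q^2-1)\big)\le2q^{11}\;,\qquad B=\sum_{\ell,\ell'}q^4=q^{12}\;.
\]
Since $q\ge8m$, we get $\psi''(0)=8m\big((4m-1)A-B\big)<0$, a contradiction. By Theorem~\ref{thm:lovasz}, $H_m$ is not weakly norming. \qed

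\section{Conclusion and possible further directions}

We have shown that the step Sidorenko property is decided by infinitesimal perturbations of step graphons, but not by any bounded number of steps. For the strict inequality, Corollary~\ref{cor:forcing} reduces the local problem to the global one; we have not attempted here to describe the step forcing graphs. Two further questions remain.

The first is quantitative. Let $\kappa(n)$ be the least $k$ such that every $k$-step Sidorenko graph on at most $n$ vertices is step Sidorenko. This number is finite, because there are finitely many such graphs. Theorem~\ref{thm:parts} gives $\kappa(n)=\Omega(n)$. For the graphs $H_m$ polynomially many parts suffice, but we have no explicit upper bound in general.

\begin{problem}
Is $\kappa(n)$ bounded by a polynomial in $n$?
\end{problem}

The second concerns the size of the matrix in the second-order test. The simplest condition in~\cite{KMPW} involves only the $2\times2$ principal submatrices of the Hessian of the row function. Lee and Sch\"ulke~\cite[Section 5]{LSch} asked whether, for connected graphs, that condition is equivalent to being weakly norming. Theorem~\ref{thm:local} gives the equivalence when the whole Hessian is used. We do not know whether the $2\times2$ submatrices are enough.

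\end{document}
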